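\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathscr F}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\centerline{\large\bf Multiple points of fractional Brownian fields:}
\medskip
\centerline{\large\bf exact Hausdorff measure and thick points}
\bigskip

\begin{quote}\small
{\slshape\bfseries Summary.} Let $B$ be a fractional Brownian field of index $H$ from $\R^N$ to $\R^d$, with $N\le Hd$. Talagrand \cite{T98} found gauge functions for which the set of $p$-multiple points of $B$ has $\sigma$-finite Hausdorff measure. We prove that this measure is almost surely positive whenever $p$-multiple points exist, so that all of Talagrand's gauges are exact. This covers the range in the critical dimension $N=Hd$. In that dimension we also find the largest occupation time of a small ball, with its constant, and the dimension spectrum of the thick points. For planar Brownian motion these are theorems of Dembo, Peres, Rosen and Zeitouni \cite{DPRZ}. The proofs carry the change of measures of A\"id\'ekon, Hu and Shi \cite{AHS} over to fields without the Markov property.
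\end{quote}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

\subsection{Problem and results}

The exact Hausdorff measure function of the Brownian curve was found by Ciesielski and Taylor \cite{CT} in dimension at least three, and by Ray \cite{Ray} and Taylor \cite{Tay} in the plane. Le Gall \cite{LG} found those of the sets of multiple points. These works rely on the Markov property. We study the same problem for fractional Brownian fields.

Let $H\in(0,1)$. Let $B:\R^N\to\R^d$ be a continuous centered Gaussian field with $B(0)=0$, whose coordinates are independent and satisfy $\E(B^i(t)-B^i(s))^2=|t-s|^{2H}$. We assume throughout that
$$\beta:=d-N/H\ge0,$$
since otherwise the range has positive volume. The case $\beta=0$ is the {\it critical dimension}. It contains planar Brownian motion, and L\'evy's Brownian motion from $\R^N$ to $\R^{2N}$.

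For $O\subset\R^N$ and an integer $p\ge1$, let ${\cal P}_p(O)$ be the set of points of $\R^d$ having at least $p$ preimages in $O$. For small $r>0$, put
\begin{equation}\label{gauge}
\varphi_p(r):=\begin{cases}
r^{d-p\beta}\,(\log\log\frac1r)^p,&\text{if }\beta>0,\\[2pt]
r^d\,(\log\frac1r\,\log\log\log\frac1r)^p,&\text{if }\beta=0.
\end{cases}
\end{equation}
We write ${\cal H}^\varphi$ for the Hausdorff measure with gauge $\varphi$.

\medskip
\noindent{\bf Theorem A (Talagrand \cite{T95,T98}).} {\it If $p\beta\ge d$, then ${\cal P}_p(\R^N)$ is almost surely empty. If $p\beta<d$, it is almost surely a countable union of sets of finite ${\cal H}^{\varphi_p}$-measure.}
\medskip

This leaves open whether the measure is positive, that is, whether $\varphi_p$ is the right gauge. Positivity is known for Brownian motion. It is also known for the range when $\beta>0$, by Goldman \cite{Go} for $H=\frac12$ and by Talagrand \cite{T95} for all $H$. As far as we know, the other cases have remained open, including the range in the critical dimension; see Xiao \cite{X} for a survey. Our first theorem settles all of them.

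\begin{theorem}\label{t:main}
Let $\beta\ge0$ and $p\ge1$ satisfy $p\beta<d$. Almost surely, for every nonempty open set $O\subset\R^N$,
$${\cal H}^{\varphi_p}({\cal P}_p(O))>0.$$
Thus the ${\cal H}^{\varphi_p}$-measure of ${\cal P}_p(O)$ is positive and $\sigma$-finite.
\end{theorem}

The gauge $\varphi_1$ reflects the time spent near a typical point of the range. We turn to the points near which the field spends the most time. Let ${\cal B}(x,r)$ be the open ball with center $x$ and radius $r$, and let
$$\mu(A):=\int_{[0,1]^N}1_{\{B(t)\in A\}}\,\dd t .$$

\noindent{\bf Theorem B (Dembo, Peres, Rosen and Zeitouni \cite{DPRZ}).} {\it For planar Brownian motion, $\sup_x\mu({\cal B}(x,r))\sim2r^2(\log r)^2$ almost surely as $r\to0^+$. For $0<\alpha\le2$, the set of $x$ such that $\mu({\cal B}(x,r))\sim\alpha r^2(\log r)^2$ has Hausdorff dimension $2-\alpha$ almost surely.}
\medskip

Suppose that $\beta=0$. Let $\omega_n$ be the volume of the unit ball of $\R^n$, and
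$$\theta:=\frac{d\,\omega_N\,\omega_d}{2\,(2\pi)^{d/2}} .$$
For planar Brownian motion, $\theta=1$. We call $x$ an {\it $\alpha$-thick point} if
$$\lim_{r\to0^+}\frac{\mu({\cal B}(x,r))}{\theta\,r^d(\log r)^2}=\alpha .$$

\begin{theorem}\label{t:thick}
Let $N=Hd$. Then
\begin{equation}\label{ET}
\lim_{r\to0^+}\ \sup_{x\in\R^d}\frac{\mu({\cal B}(x,r))}{\theta\,r^d(\log r)^2}=d,\qquad\text{a.s.}
\end{equation}
Moreover, for each $\alpha\in(0,d)$,
\begin{equation}\label{spectrum}
\mathrm{dim_H}\{\alpha\text{-thick points}\}=d-\alpha,\qquad\text{a.s.}
\end{equation}
\end{theorem}

\subsection{A brief description of the construction of the measures}

Both lower bounds come from random measures, which we build by the method of A\"id\'ekon, Hu and Shi \cite{AHS}. These authors attach to each point $x$ a law $\Q_x$ under which $x$ is exceptional for planar Brownian motion. They reveal the path scale by scale, and integrate the density of $\Q_x$ over $x$ to obtain a measure-valued martingale. The limit is shown to be nontrivial by studying, under $\Q_x$, a sum $\Upsilon$ over the excursions near $x$. Up to a constant, $\Upsilon$ is the conditional mean of the occupation density.

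A fractional field has no independent excursions, but this conditional mean still makes sense. We write the field as an integral of independent layers, and let $\F_k$ contain the layers of amplitude larger than $\ee^{-k}$. Given $\F_k$, the mean occupation measure has a smooth density $U_k(x)$, which is a continuous martingale in $k$. Two facts about its bracket replace excursion theory.

\begin{enumerate}
\item One always has $\dd\langle U(x)\rangle_k\le C\ee^{\beta k}U_k(x)\,\dd k$. We bias the law by a product of $p$ such martingales, attached to $p$ distant cubes. Under the new law, each factor obeys the upper half of a law of the iterated logarithm, and this produces $\varphi_p$. When $\beta=0$, one maximal inequality controls all $k\in[n,2n]$ at once, which explains the triple logarithm.
\item When $\beta=0$ and $U_k(x)$ is of order $k^2$, the bracket grows at a rate close to $2gU_k(x)$, where $g:=\theta/\omega_d$. We tilt the law so that $U_k(x)$ has drift $2g\alpha k$. This imitates the effect of the Poisson family of loops at $x$ used in \cite{AHS}, and makes $x$ an $\alpha$-thick point.
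\end{enumerate}

\subsection{Comparison with previous works}

The law with a Poisson family of loops at a point is due to Bass, Burdzy and Khoshnevisan \cite{BBK}. Its use in \cite{AHS} follows the size-biasing method of Lyons, Pemantle and Peres \cite{LPP}. Products of densities appear in Section 7.2 of \cite{AHS}, for intersections of independent paths. Jego \cite{J1,J2} constructs measures on Brownian thick points from the local times of concentric circles, which form a squared Bessel process of dimension zero. Our Proposition \ref{p:local} is an approximate form of that property. See Zhao and Zhao \cite{ZZ} for recent work on the level sets. All these papers on thick points concern planar Brownian motion.

For Gaussian fields, measures on multiple points are usually studied through moments of intersection local times, as in Rosen \cite{Ro}. We do not compute such moments. Independent scales are used in Talagrand's covering arguments \cite{T95,T98}, and martingales indexed by the scale go back to Kahane \cite{Ka}. The truncation in Section \ref{sub:measure} is close to those of \cite{AHS} and of Berestycki \cite{Be}. Lemma \ref{l:exp} is the classical Riccati computation for Feller's diffusion. We use Theorem A only for the $\sigma$-finiteness in Theorem \ref{t:main}, and we do not use Theorem B.

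The paper is arranged as follows.
\begin{itemize}
\item Section \ref{s:pre}: the decomposition of the field and the martingales $U_k(x)$.
\item Section \ref{s:change}: the size-biased law and the growth of $U_k(x)$ under it.
\item Section \ref{s:construction}: a measure on the multiple points, and Theorem \ref{t:main}.
\item Section \ref{s:thick}: the bracket in the critical dimension, and Theorem \ref{t:thick}.
\item Section \ref{s:further}: other Gaussian fields and remaining questions.
\end{itemize}

The letters $c$ and $C$ denote positive constants that may change from line to line. We abbreviate $\E[Z1_A]$ to $\E[Z,A]$. Cubes have sides parallel to the axes.

\section{Preliminaries on the scale decomposition}\label{s:pre}

\subsection{The layers of the field}

The scale $k$ is a real parameter. Put $r_k:=\ee^{-k}$ and $\tau_k:=\ee^{-k/H}$, so that
$$\tau_k^N=\ee^{\beta k}r_k^d .$$
Let $h\ge0$ be a smooth radial function on $\R^N$ with compact support and $\int h^2=1$. Let $K:=h*h$. Since $1-K(t)=O(|t|^2)$ and $H<1$, the integral below converges. By scaling, it is a multiple of $|t|^{2H}$. After replacing $h$ by $a^{N/2}h(a\,\cdot)$ for a suitable $a$, we have
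\begin{equation}\label{norm}
\int_\R4r_u^2\,\big(1-K(t/\tau_u)\big)\,\dd u=|t|^{2H}.
\end{equation}
Fix $R\ge1$ such that $h$ vanishes outside the ball of radius $R/2$.

Let $W$ be an $\R^d$-valued white noise on $\R\times\R^N$, defined on a standard probability space. Let $\F_k$ be generated by its restriction to $(-\infty,k]\times\R^N$. For $0\le k\le\infty$, define
$$X_k(t):=\sqrt2\int_{\{u\le k\}}r_u\tau_u^{-N/2}\Big[h\Big(\frac{t-z}{\tau_u}\Big)-1_{\{u\le0\}}\,h\Big(\frac z{\tau_u}\Big)\Big]W(\dd u,\dd z),$$
and $X:=X_\infty$. By \eqref{norm}, we may take $B=X-X(0)$. Our theorems are unchanged when a random constant vector is added to the field, so we work with $X$.

We choose versions for which $X_k(t)$ and $\nabla X_k(t)$ are continuous in $(k,t)$ for $k<\infty$, and $X_k\to X$ locally uniformly. This is possible by Kolmogorov's criterion and the convergence theorem for martingales with values in a space of continuous functions. The definition gives the following properties.
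\begin{itemize}
\item The process $(X_n-X_k)_{n\ge k}$ is independent of $\F_k$. Its restrictions to sets at mutual distances larger than $R\tau_k$ are independent.
\item The coordinates of $X(t)-X_k(t)$ have variance $r_k^2$.
\item $\dd\langle X^i(t),X^{i'}(s)\rangle_k=2r_k^2K((t-s)/\tau_k)\,1_{\{i=i'\}}\,\dd k$.
\end{itemize}

In Section \ref{s:thick} we need a crude bound on
$$L_k:=\frac{\tau_k}{r_k}\sup_{[0,1]^N}\|\nabla X_k\| .$$
For all large $n$ and all $0\le k_0\le n$,
\begin{equation}\label{lip}
\PP\Big(\sup_{n\le k\le n+1}L_k\ge n\,\Big|\,\F_{k_0}\Big)\le\ee^{-cn^2}\qquad\text{on }\{L_{k_0}\le n/2\}.
\end{equation}
Indeed, $\tau_k/r_k$ decreases, so only $X_k-X_{k_0}$ has to be controlled. L\'evy's inequality reduces this to $k=n+1$. Consider the stationary field $t\mapsto(X_{n+1}-X_{k_0})(\tau_nt)/r_n$. As $H<1$, each of its derivatives of positive order has a variance bounded uniformly in $n$ and $k_0$. The supremum of its gradient on a unit cube therefore has a uniform Gaussian tail. A union bound over $C\ee^{nN/H}$ cubes gives \eqref{lip}. In particular, almost surely $L_k<k$ for all large $k$.

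The next lemma will turn positive probability into probability one.

\begin{lemma}\label{l:scaling}
Suppose that the path $B$ has a given property on an event of positive probability. Then almost surely $b^{-H}B(b\,\cdot)$ has this property for infinitely many $b\in\{2^{-i},\,i\ge1\}$.
\end{lemma}

\noindent{\it Proof.} We may take the event to be Borel. Its image in the space of paths is analytic, hence contains a Borel set of positive probability. The map $B\mapsto2^HB(\cdot/2)$ preserves the law of $B$. It is mixing, because the covariance of $B^1(s)$ and $b^{-H}B^1(bt)$ is $O(b^H+b^{1-H})$ as $b\to0$. The ergodic theorem concludes. \qed

\subsection{The occupation martingales}

Let $q_v$ be the centered Gaussian density on $\R^d$ with covariance $v\,\mathrm{Id}$, and let $\gamma_k:=q_{r_k^2}$. For a bounded Borel set $S\subset\R^N$, define
$$U_k^S(x):=\int_S\gamma_k(X_k(t)-x)\,\dd t,\qquad k\ge0,\ x\in\R^d .$$
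Then $0\le U^S_k\le|S|\,r_k^{-d}$, and for every Borel set $A$,
\begin{equation}\label{condmean}
\E\Big[\int_S1_{\{X(t)\in A\}}\,\dd t\,\Big|\,\F_k\Big]=\int_AU^S_k(x)\,\dd x .
\end{equation}
For fixed $t$ and $x$, the process $\gamma_k(X_k(t)-x)$ is a martingale, with differential $\nabla\gamma_k(X_k(t)-x)\cdot\dd X_k(t)$. Hence $U^S(x)$ is a continuous martingale, and $\dd\langle U^S(x),U^S(y)\rangle_k=V_k^S(x,y)\,\dd k$, where
\begin{equation}\label{V}
V_k^S(x,y):=2r_k^2\iint_{S\times S}\nabla\gamma_k(X_k(t)-x)\cdot\nabla\gamma_k(X_k(s)-y)\,K\Big(\frac{t-s}{\tau_k}\Big)\dd s\,\dd t .
\end{equation}
Here and below, the stochastic Fubini theorem applies because the integrands are bounded on bounded intervals of scales.

\begin{lemma}\label{l:bracket}
There is a constant $c_1\ge2$ such that for all $S$, $k$, $x$, and every bounded Borel function $f$ with compact support,
\begin{align}
V_k^S(x,x)&\le c_1\,\ee^{\beta k}\,U^S_k(x),\label{b1}\\
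\iint f(x)f(y)V^S_k(x,y)\,\dd x\,\dd y&\le c_1\,\tau_k^N\int f(x)^2\,U^S_k(x)\,\dd x .\label{b2}
\end{align}
\end{lemma}

\noindent{\it Proof.} For any bounded $a:S\to\R^d$,
$$\iint_{S\times S}a(t)\cdot a(s)\,K\Big(\frac{t-s}{\tau_k}\Big)\dd s\,\dd t\le\|K\|_1\,\tau_k^N\int_S|a(t)|^2\,\dd t .$$
For \eqref{b1}, take $a(t)=\nabla\gamma_k(X_k(t)-x)$ and use $r_k^2|\nabla\gamma_k|^2\le Cr_k^{-d}\gamma_k$. For \eqref{b2}, take $a(t)=\int f(x)\nabla\gamma_k(X_k(t)-x)\,\dd x$. Since $\int|\nabla\gamma_k|^2/\gamma_k=d/r_k^2$, the Cauchy--Schwarz inequality gives $r_k^2|a(t)|^2\le d\int f(x)^2\gamma_k(X_k(t)-x)\,\dd x$. \qed

\begin{lemma}\label{l:exp}
Let $(Z_k)_{k\ge j}$ be nonnegative and adapted. Suppose that $Z_k=Z_j+Y_k-A_k$, where $Y$ is a continuous local martingale, $A$ is right-continuous and nondecreasing, and $Y_j=A_j=0$. Suppose that $\dd\langle Y\rangle_k\le a(k)Z_k\,\dd k$ for a deterministic function $a\ge0$. If $G>0$ and $G\ge\int_j^na(u)\,\dd u$, then for every stopping time $\sigma\in[j,n]$,
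$$\E\big[\ee^{Z_\sigma/G}\,\big|\,\F_j\big]\le\ee^{2Z_j/G}.$$
\end{lemma}

\noindent{\it Proof.} Let $\lambda_k:=2/(G+\int_j^ka)$. Then $\lambda_j=2/G$, $\lambda_\sigma\ge1/G$ and $\lambda'=-\frac12a\lambda^2$. Integration by parts gives
$$\lambda_\sigma Z_\sigma\le\lambda_jZ_j+\int_j^\sigma\lambda\,\dd Y-\frac12\int_j^\sigma\lambda^2\,\dd\langle Y\rangle .$$
The exponential of the last two terms has conditional mean at most one. \qed

\section{A change of measures}\label{s:change}

In this section and the next, $p\beta<d$. Let $T_1,\ldots,T_p$ be closed unit cubes at mutual distances larger than $R$, and write $U^i:=U^{T_i}$. Note that $0<U_0^i\le1$. Given $\F_0$, the processes $U^1,\ldots,U^p$ are driven by disjoint parts of the noise. They are therefore conditionally independent, and their cross brackets vanish. So
$$\Pi_k(x):=\prod_{i=1}^pU_k^i(x)$$
is a martingale, and we define a consistent family of probability measures by
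$$\frac{\dd\Q_x}{\dd\PP}\Big|_{\F_k}:=\frac{\Pi_k(x)}{\Pi_0(x)},\qquad k<\infty .$$
One may think of $\Q_x$ as forcing the field to visit $x$ in each of the cubes.

For $A\ge2$, let
$$\psi(k):=\begin{cases}A\,\ee^{\beta k}\log(k+3),&\text{if }\beta>0,\\
A\,(k+1)\log\log(k+16),&\text{if }\beta=0,\end{cases}$$
and
$$\sigma_x:=\inf\big\{k\ge0:\ \max_iU_k^i(x)\ge\psi(k)\big\}.$$
The function $\psi$ is increasing and larger than $1$. For large $k$, the quantity $r_k^d\psi(k)^p$ is of the order of $\varphi_p(r_k)$.

\begin{proposition}\label{p:spine}
If $A$ is large enough, then $\Q_x(\sigma_x\le n\,|\,\F_0)\le\frac12$ for all $x$ and $n$.
\end{proposition}

\noindent{\it Proof.} Fix $i$, a level $y>1$ and $n\ge1$. Let $G=G(n):=c_1\int_0^n\ee^{\beta u}\dd u\ge2$, and let $\rho$ be the first $k$ at which $U_k^i(x)=y$. By \eqref{b1} and Lemma \ref{l:exp},
$$(\ee^{y/G}-1)\,\PP(\rho\le n\,|\,\F_0)\le\ee^{2U_0^i(x)/G}-1\le\frac{4U_0^i(x)}G .$$
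Conditional independence and optional stopping then give
\begin{equation}\label{maximal}
\Q_x(\rho\le n\,|\,\F_0)=\frac{y\,\PP(\rho\le n\,|\,\F_0)}{U_0^i(x)}\le\frac{4y/G}{\ee^{y/G}-1}\le4\,\ee^{-y/(2G)} .
\end{equation}

For integers $j\ge0$, put $n_j:=j$ if $\beta>0$, and $n_j:=2^j-1$ if $\beta=0$. In both cases,
$$\frac{\psi(n_j)}{2G(n_{j+1})}\ge cA\log(j+2),$$
with $c$ independent of $A$. If $\sigma_x\in[n_j,n_{j+1}]$, then some $U^i(x)$ reaches $\psi(n_j)$ by time $n_{j+1}$. By \eqref{maximal}, the probability in the statement is at most $4p\sum_{j\ge0}(j+2)^{-cA}$. This tends to $0$ as $A\to\infty$. \qed

\section{Construction of a measure on the multiple points}\label{s:construction}

\begin{proposition}\label{p:positive}
With positive probability, ${\cal H}^{\varphi_p}\big(X(T_1)\cap\cdots\cap X(T_p)\big)>0$.
\end{proposition}

We first deduce the theorem.

\medskip
\noindent{\it Proof of Theorem \ref{t:main}.} The gauge $\varphi_p$ is regularly varying, so dilations preserve positivity of ${\cal H}^{\varphi_p}$. By Proposition \ref{p:positive} and Lemma \ref{l:scaling}, almost surely $\bigcap_iB(bT_i)$ has positive measure for arbitrarily small $b$. The cubes $bT_i$ are disjoint, so the conclusion holds for every neighborhood $O$ of the origin. By stationarity of the increments, it holds almost surely for every neighborhood of every rational point. The $\sigma$-finiteness is Theorem A. \qed

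\noindent{\it Proof of Proposition \ref{p:positive}.} Let $D:=[0,1)^d$, and define measures on $D$ by
$$\nu_k(\dd x):=\Pi_k(x)\,1_{\{\sigma_x>k\}}\,\dd x .$$

\paragraph{First step: exponential moments.} For a Borel set $Q\subset D$,
$$\nu_k(Q)=\int_Q\Pi_{k\wedge\sigma_x}(x)\,\dd x-\int_Q\Pi_{\sigma_x}(x)1_{\{\sigma_x\le k\}}\,\dd x .$$
The first term is a continuous martingale, and the second is nondecreasing. Put
$$f_i(x):=1_Q(x)\,1_{\{\sigma_x>k\}}\prod_{i'\ne i}U_k^{i'}(x)\le\psi(k)^{p-1}.$$
By \eqref{b2}, the derivative of the bracket of the martingale is
$$\sum_{i=1}^p\iint f_i(x)f_i(y)V_k^{T_i}(x,y)\,\dd x\,\dd y\le c_1\tau_k^N\sum_{i=1}^p\int f_i^2\,U^i_k\le pc_1\tau_k^N\psi(k)^{p-1}\nu_k(Q).$$
We have $\psi(k+u)\le C\ee^{\beta u}(1+u)^2\psi(k)$ for $u\ge0$, and $N/H-(p-1)\beta=d-p\beta>0$. Hence
\begin{equation}\label{Lambda}
\Lambda_k:=\int_k^\infty pc_1\tau_u^N\psi(u)^{p-1}\,\dd u\le C\,\tau_k^N\psi(k)^{p-1},
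\end{equation}
with $C$ independent of $A$. Lemma \ref{l:exp} yields, for all $n\ge k$,
\begin{equation}\label{expnu}
\E\big[\ee^{\nu_n(Q)/\Lambda_k}\,\big|\,\F_k\big]\le\ee^{2\nu_k(Q)/\Lambda_k}.
\end{equation}

Let $\Phi_k:=r_k^d\psi(k)^p$ and $z_k:=\Phi_k/\Lambda_k$. By \eqref{Lambda}, $z_k\ge c\,\ee^{-\beta k}\psi(k)$, with $c$ independent of $A$. We now fix $A$ so large that Proposition \ref{p:spine} holds and
\begin{equation}\label{zk}
z_k\ge\log(k+3)\qquad\text{for all }k\ge0 .
\end{equation}

\paragraph{Second step: the limit.} The nonnegative supermartingale $\nu_n(Q)$ converges almost surely to a limit $\nu_\infty(Q)$. Since $\nu_0(D)\le1$, the case $k=0$ of \eqref{expnu} shows that $(\nu_n(D))$ is uniformly integrable. By Proposition \ref{p:spine},
$$\E\,\nu_n(D)=\int_D\E\big[\Pi_0(x)\,\Q_x(\sigma_x>n\,|\,\F_0)\big]\dd x\ge\tfrac12\,\E\,\nu_0(D)>0 .$$
So $\nu_\infty(D)>0$ with positive probability.

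Call {\it branch} a decreasing sequence $(Q_n)_{n\ge0}$ of half-open dyadic subcubes of $D$, where $Q_n$ has side $2^{-n}$. Almost surely, $\nu_\infty$ is finitely additive on dyadic cubes. It therefore defines a finite measure $\mathfrak m$ on the compact space of branches. Each branch converges to a point of $\overline D$.

Suppose that $\overline Q$ misses $X(T_i)$ for some $i$. Since $X_k\to X$ uniformly on $T_i$, the factor $U_k^i$ then tends to zero uniformly on $Q$, faster than any power of $r_k$. The other factors are at most $r_k^{-d}$, so $\nu_\infty(Q)=0$. It follows that $\mathfrak m$-almost every branch converges to a point of $\bigcap_iX(T_i)$.

\paragraph{Third step: the upper density.} Let $Q$ be a dyadic cube of side $2^{-n}$, and let $k=n\log2$. Then $\nu_k(Q)\le\Phi_k$. Write $z=z_k$, $y=\nu_\infty(Q)/\Lambda_k$ and $y_0=\nu_k(Q)/\Lambda_k\le z$. By \eqref{expnu}, Fatou's lemma and convexity,
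$$\E[\ee^y-1\,|\,\F_k]\le\ee^{2y_0}-1\le\frac{y_0}z\,(\ee^{2z}-1).$$
On $\{y>4z\}$ we have $y\le4z(\ee^y-1)/(\ee^{4z}-1)$. Hence $\E[y,\,y>4z\,|\,\F_k]\le4y_0\,\ee^{-2z}$. Summing over the cubes of side $2^{-n}$ and using \eqref{zk}, we get
$$\E\sum_Q\nu_\infty(Q)\,1_{\{\nu_\infty(Q)>4\Phi_k\}}\le\frac{4\,\E\,\nu_k(D)}{(k+3)^2}\le\frac4{(n\log2+3)^2}.$$
This is summable in $n$. By the Borel--Cantelli lemma, almost surely, $\mathfrak m$-almost every branch satisfies $\nu_\infty(Q_n)\le4\Phi_{n\log2}$ for all large $n$.

On $\{\nu_\infty(D)>0\}$, choose $n_0$ such that the branches satisfying this for all $n\ge n_0$ have positive mass. Restrict $\mathfrak m$ to these branches, and let $\nu$ be the image of the restriction in $\overline D$. Then $\nu$ is a nonzero measure carried by $\bigcap_iX(T_i)$. A set of diameter $r\in(2^{-n-1},2^{-n}]$ meets at most $3^d$ closed dyadic cubes of side $2^{-n}$. For small $r$, its $\nu$-measure is thus at most $4\cdot3^d\,\Phi_{n\log2}\le C\varphi_p(r)$. The mass distribution principle gives the proposition. \qed

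\section{Thick points}\label{s:thick}

In this section $\beta=0$, so that $\tau_k^N=r_k^d$. Let $T\subset[0,1]^N$ be a closed cube. We write $U_k:=U_k^T$, $V_k(x,y):=V_k^T(x,y)$, $V_k(x):=V_k(x,x)$, and
$$\ell_k(x):=\frac1{\omega_dr_k^d}\int_T1_{\{|X(t)-x|<r_k\}}\,\dd t,\qquad g:=\frac\theta{\omega_d}=\frac{d\,\omega_N}{2(2\pi)^{d/2}} .$$
When $T=[0,1]^N$, the point $x$ is $\alpha$-thick for $X$ if and only if $\ell_k(x)\sim g\alpha k^2$.

\begin{proposition}\label{p:upper}
Let $T=[0,1]^N$. Almost surely, $\limsup_{k\to\infty}\sup_x\ell_k(x)/k^2\le gd$, and for all $\alpha\in(0,d]$,
$$\mathrm{dim_H}\big\{x:\ \limsup_{k\to\infty}\ell_k(x)/k^2\ge g\alpha\big\}\le d-\alpha .$$
\end{proposition}

\begin{proposition}\label{p:lower}
Let $\alpha\in(0,d)$. There is a cube $T=[0,a]^N$, with $a\le1$, for which the following holds with positive probability. The set $\{x:\ell_k(x)\sim g\alpha k^2\}$ carries a nonzero finite measure ${\cal M}^\alpha_\infty$ such that
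\begin{equation}\label{energy}
\iint\frac{{\cal M}^\alpha_\infty(\dd x)\,{\cal M}^\alpha_\infty(\dd y)}{|x-y|^\varrho}<\infty\qquad\text{for all }0\le\varrho<d-\alpha .
\end{equation}
\end{proposition}

\noindent{\it Proof of Theorem \ref{t:thick}.} Proposition \ref{p:upper} gives both upper bounds. Fix $\alpha\in(0,d)$. Since $N=Hd$, the scaling in Lemma \ref{l:scaling} preserves thickness. Hence, almost surely, a measure as in Proposition \ref{p:lower} exists for some cube $[0,ab]^N\subset[0,1]^N$.

Now let $\ell_k$ refer to $[0,1]^N$. This measure is carried by the set where $\liminf\ell_k(x)/k^2\ge g\alpha$. By \eqref{energy} and Frostman's energy criterion, it vanishes on every Borel set of dimension less than $d-\alpha$. By Proposition \ref{p:upper}, it vanishes on $\{\limsup\ell_k(x)/k^2\ge g(\alpha+1/i)\}$ for all large integers $i$. So it is carried by the $\alpha$-thick points, and \eqref{spectrum} follows. In particular $\alpha$-thick points exist, and the lower limit in \eqref{ET} is at least $\alpha$. It remains to let $\alpha\uparrow d$ along a sequence. \qed

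Both propositions depend on the estimate of Section \ref{sub:local}. They are proved in Sections \ref{sub:upper} and \ref{sub:measure}.

\subsection{Preliminary estimates}\label{sub:local}

\begin{proposition}\label{p:local}
There are constants $c>0$ and $k_*$, depending only on $N$, $d$ and $h$, with the following property. Let $k\ge k_*$, $j:=k-k^{1/8}$ and $0\le k_0\le j$. Suppose that the side of $T$ is at least $\tau_{k_0}$. For every $x$, on the event $\{U_{k_0}(x)\le\frac14k^2\log k\}$,
$$\PP\Big(L_j\le k,\ |V_k(x)-2gU_k(x)|+|\ell_k(x)-U_k(x)|>k^{7/4}\,\Big|\,\F_{k_0}\Big)\le\ee^{-ck\log k}.$$
\end{proposition}

Put
$$\delta_k(x):=\big(|V_k(x)-2gU_k(x)|-k^{7/4}\big)^+ .$$
By \eqref{b1}, $\delta_k(x)\le C\ee^{dk}$. Under the assumptions of the proposition, we therefore have
\begin{equation}\label{delta}
\E\big[\delta_k(x),\ L_j\le k\,\big|\,\F_{k_0}\big]\le C\,\ee^{dk-ck\log k}.
\end{equation}

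\noindent{\it Proof of Proposition \ref{p:local}.} Lemma \ref{l:exp} with $G=c_1k$ gives
$$\PP\big(U_j(x)>k^2\log k\,\big|\,\F_{k_0}\big)\le\ee^{-(k\log k)/(2c_1)} .$$
We may thus condition on $\F_j$ and assume that $L_j\le k$ and $U_j(x)\le k^2\log k$. A Gaussian computation, given in the Appendix, shows that for large $k$,
\begin{align}
|U_j(x')-U_j(x)|&\le k^{-3}(U_j(x)+1)\qquad\text{if }|x'-x|\le r_k,\label{mean1}\\
\big|\E[V_k(x)\,|\,\F_j]-2gU_j(x)\big|&\le k^{-3}(U_j(x)+1).\label{mean2}
\end{align}
Let $\Xi$ be any of the three variables $U_k(x)$, $V_k(x)/(2g)$ and $\ell_k(x)$. By \eqref{condmean}, \eqref{mean1} and \eqref{mean2}, $\E[\Xi\,|\,\F_j]=U_j(x)+O(1)$ in each case. It remains to show that $\Xi$ is concentrated.

Partition $T$ into cells by a grid of mesh $\tau_j$. For a cell $S$, let $S^*$ be its $R\tau_j$-neighborhood in $T$. Let $\Xi^S$ be obtained by restricting the variable $t$ to $S$ in the integral that defines $\Xi$. Then $\Xi=\sum_S\Xi^S$, and $\Xi^S$ depends only on the field in $S^*$. The cells can be split into a bounded number of families, within each of which the $\Xi^S$ are independent given $\F_j$.

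Let $m:=k-j=k^{1/8}$, and let $G:=C_0m$ with $C_0$ a large constant. We claim that
\begin{equation}\label{cell}
\E\big[\ee^{|\Xi^S|/G}-1\,\big|\,\F_j\big]\le\frac{Cu_S}G,\qquad\text{where }\sum_Su_S\le Ck^2\log k .
\end{equation}

For the first two choices of $\Xi$, the proof of \eqref{b1} gives $|\Xi^S|\le CU_k^{S^*}(x)$. We take $u_S:=U_j^{S^*}(x)$, which is bounded by a constant, and apply Lemma \ref{l:exp}. The sets $S^*$ have bounded overlap, so $\sum_Su_S\le CU_j(x)$.

For $\Xi=\ell_k(x)$, let $Z_n$ be the average of $U_n^S$ over ${\cal B}(x,r_k)$. By \eqref{condmean}, $Z_n=\E[\Xi^S\,|\,\F_n]\to\Xi^S$. We have
$$\dd\langle Z\rangle_n\le C\min\big(1,\ee^{-d(n-k)}\big)Z_n\,\dd n .$$
The first bound follows from \eqref{b1} and $2V^S_n(y,y')\le V^S_n(y,y)+V^S_n(y',y')$. The second is \eqref{b2}. The coefficient has integral at most $Cm$ over $[j,\infty)$. Lemma \ref{l:exp} and Fatou's lemma give \eqref{cell} with $u_S:=Z_j\le1$, the sum of the $u_S$ being controlled by \eqref{mean1}. This proves the claim.

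If $|\lambda|G\le1$, a comparison of power series gives $\ee^{\lambda y}-1-\lambda y\le(\lambda G)^2(\ee^{|y|/G}-1)$. By \eqref{cell}, the centered variable $\Xi^S-\E[\Xi^S\,|\,\F_j]$ thus has conditional Laplace transform at most $\exp(C\lambda^2Gu_S)$. We use independence within the families and H\"older's inequality between them. For $|\lambda|\le c/m$, this gives
$$\E\big[\ee^{\lambda(\Xi-\E[\Xi|\F_j])}\,\big|\,\F_j\big]\le\exp\big(C\lambda^2m\,k^2\log k\big).$$
Take $\lambda=\pm k^{-1/2}$. For any fixed $\eta>0$, a deviation of size $\eta k^{7/4}$ then has conditional probability at most $2\exp(-\eta k^{5/4}+Ck^{9/8}\log k)$. Choosing $\eta$ small in terms of $g$ finishes the proof. \qed

\subsection{Proof of Proposition \ref{p:upper}}\label{sub:upper}

Let ${\cal L}_n$ be the event that $L_u\le u$ for all $u\ge\sqrt n$. By \eqref{lip}, almost surely ${\cal L}_n$ holds for all large $n$. We first show that for $0<\alpha\le d+1$, uniformly in $x$,
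\begin{equation}\label{tail}
\PP\big(\ell_n(x)\ge g\alpha n^2,\ {\cal L}_n\big)\le\ee^{-\alpha n+o(n)},\qquad n\to\infty .
\end{equation}

Fix $\eta\in(0,1)$, put $n':=\eta^2n$, and omit $x$ from the notation. On ${\cal L}_n$, outside an event of probability $O(\ee^{-(d+1)n})$, we have
\begin{equation}\label{three}
U_{n'}\le(d+1)c_1\eta^2n^2,\qquad\int_{n'}^n\delta_k\,\dd k\le1,\qquad|\ell_n-U_n|\le n^{7/4}.
\end{equation}
The first bound comes from Lemma \ref{l:exp} with $G=c_1n'$. The other two come from \eqref{delta} and Proposition \ref{p:local}, both with $k_0=0$.

Let $\lambda_k:=1/(g(k+\eta n))$, so that $\lambda'=-g\lambda^2$. The variable
$${\cal E}:=\exp\Big(\int_{n'}^n\lambda_k\,\dd U_k-\frac12\int_{n'}^n\lambda_k^2V_k\,\dd k\Big)$$
has mean at most one. By integration by parts,
$$\lambda_nU_n=\lambda_{n'}U_{n'}+\log{\cal E}+\frac12\int_{n'}^n\lambda_k^2\,(V_k-2gU_k)\,\dd k .$$
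Under \eqref{three}, the first term on the right is at most $C\eta n$, and the last is $o(n)$. If in addition $\ell_n\ge g\alpha n^2$, then
$$\log{\cal E}\ge\frac{\alpha n}{1+\eta}-C\eta n-o(n).$$
Markov's inequality gives \eqref{tail}, since $\eta$ is arbitrary.

The set $X(T)$ is bounded, so it suffices to prove the proposition for $x$ in a fixed ball. Fix $\eta>0$. For $n\in\eta\mathbb N$, choose a $(1-\ee^{-\eta})r_n$-net of this ball with $O(\ee^{dn})$ points. Suppose that $\ell_k(x)\ge g\alpha'k^2$ for some $k\in[n+\eta,n+2\eta]$, where $\alpha'\le d+1$. Then ${\cal B}(x,r_k)\subset{\cal B}(x',r_n)$ for a point $x'$ of the net, and
$$\ell_n(x')\ge\ee^{-2d\eta}g\alpha'n^2 .$$
By \eqref{tail}, the expected number of such points $x'$, counted on ${\cal L}_n$, is at most
$$\exp\big((d-\ee^{-2d\eta}\alpha')n+o(n)\big).$$

If $\alpha'>d$ and $\eta$ is small, this is summable, which gives the first assertion. If $\alpha'<\alpha$, each point of the set in the second assertion belongs to such a ball ${\cal B}(x',r_n)$ for infinitely many $n$. Its dimension is therefore at most $d-\ee^{-2d\eta}\alpha'$. We let $\eta\downarrow0$ and $\alpha'\uparrow\alpha$ through rational values. \qed

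\subsection{Proof of Proposition \ref{p:lower}}\label{sub:measure}

Let $k_1$ be large, and let $k_0:=k_1-k_1^{1/8}$. Define $T=[0,a]^N$ by
$$a^N\gamma_{k_0}(0)=g\alpha k_1^2 .$$
Then $\tau_{k_0}\le a\le1$, and $U_{k_0}\le g\alpha k_1^2$ everywhere. Thus Proposition \ref{p:local} applies to all $k\ge k_1$ and all $x$.

For $\varepsilon\in(0,\frac12)$, let $D$ be the closed ball with center $X_{k_0}(0)$ and radius $\varepsilon r_{k_1}$. We fix $\varepsilon$, depending on $k_1$, so small that on $\{L_{k_0}\le\varepsilon\}$,
\begin{equation}\label{start}
|U_{k_0}(x)-g\alpha k_1^2|\le1\qquad\text{for all }x\in D .
\end{equation}
This event has positive probability, because a centered Gaussian measure on a separable Banach space charges every ball centered at $0$. For the rest of the proof we condition on $\F_{k_0}$ and assume that $L_{k_0}\le\varepsilon$. We keep the symbols $\PP$ and $\E$ for the conditional law.

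For $x\in D$ and $k\ge k_1$, define
$$\lambda_k(x):=\min\Big(\frac{\alpha k}{U_k(x)},\frac2{gk}\Big),$$
$$M_k(x):=\exp\Big(\int_{k_1}^k\lambda_u(x)\,\dd U_u(x)-\frac12\int_{k_1}^k\lambda_u(x)^2V_u(x)\,\dd u\Big).$$
We put $M_k(x):=1$ for $k\le k_1$, and take a version that is jointly measurable. By Novikov's criterion, $M(x)$ is a martingale. Let $\Q_x^\alpha$ have density $M_k(x)$ on $\F_k$.

Let $\zeta^*:=\inf\{k\ge k_0:L_k\ge k\}$. Let $\zeta_x$ be the minimum of $\zeta^*$ and the first $k\ge k_1$ at which one of the following inequalities fails:
\begin{equation}\label{good}
\int_{k_1}^k\delta_u(x)\,\dd u<1,\qquad|U_k(x)-g\alpha k^2|<k^{15/8},\qquad\log M_k(x)<\alpha k+k^{15/16}.
\end{equation}

\begin{lemma}\label{l:survive}
If $k_1$ is large enough, then $\Q_x^\alpha(\zeta_x>n)\ge\frac12$ for all $x\in D$ and $n\ge k_1$.
\end{lemma}

\begin{lemma}\label{l:two}
If $k_1$ is large enough, then for each $\eta>0$ there is $C_\eta$ such that for all distinct $x,y\in D$ and all $n\ge k_1$,
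$$\E_{\Q_x^\alpha}\big[M_n(y),\ \zeta_x\wedge\zeta_y>n\big]\le C_\eta\,|x-y|^{-\alpha-\eta}.$$
\end{lemma}

Let us finish the proof assuming these lemmas. Define measures on $D$ by
$${\cal M}_n^\alpha(\dd x):=M_n(x)\,1_{\{\zeta_x>n\}}\,\dd x .$$
The integral of a nonnegative continuous function against ${\cal M}^\alpha_n$ is a nonnegative supermartingale. So almost surely ${\cal M}_n^\alpha$ converges weakly, along the integers, to a measure ${\cal M}_\infty^\alpha$. By Lemma \ref{l:two}, for $0\le\varrho<d-\alpha$,
$$\sup_n\E\iint|x-y|^{-\varrho}\,{\cal M}_n^\alpha(\dd x)\,{\cal M}_n^\alpha(\dd y)<\infty .$$
Lower semicontinuity of the energy and Fatou's lemma give \eqref{energy}. The case $\varrho=0$ shows that the total masses are uniformly integrable. Hence $\E\,{\cal M}^\alpha_\infty(D)\ge|D|/2$ by Lemma \ref{l:survive}, and ${\cal M}^\alpha_\infty\ne0$ with positive probability.

Each $U_k$ is continuous in $x$. By \eqref{good}, every point $x$ in the support of ${\cal M}^\alpha_\infty$ therefore satisfies $|U_k(x)-g\alpha k^2|\le k^{15/8}$ for all $k\ge k_1$. We have to pass from $U_k$ to $\ell_k$.

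Fix a rational $\eta>0$. For $n\in\eta\mathbb N$, take an $\ee^{-(d+2)n}$-net of $D$ with $\ee^{O(n)}$ points. By Proposition \ref{p:local}, \eqref{lip} and the Borel--Cantelli lemma, almost surely $|\ell_n-U_n|\le n^{7/4}$ on the whole net for all large $n$. Let $x$ be in the support, and let $x_n$ be a nearest point of the net. Since $U_n$ is $C\ee^{(d+1)n}$-Lipschitz, $\ell_n(x_n)\sim g\alpha n^2$. For large $n$ and $k\in[n+\eta,n+2\eta]$,
$${\cal B}(x_{n+3\eta},r_{n+3\eta})\subset{\cal B}(x,r_k)\subset{\cal B}(x_n,r_n).$$
All limit points of $\ell_k(x)/(g\alpha k^2)$ thus lie in $[\ee^{-2d\eta},\ee^{2d\eta}]$. Letting $\eta\downarrow0$ proves Proposition \ref{p:lower}. \qed

\noindent{\it Proof of Lemma \ref{l:survive}.} Fix $x$ and $n$, write $\Q=\Q_x^\alpha$ and $\zeta=\zeta_x\wedge n$, and omit $x$. The constants below do not depend on $k_1$, $x$ or $n$, and $o(1)$ refers to $k_1\to\infty$. We rule out each possible cause of stopping.

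By \eqref{good} and continuity, the density of $\Q$ on $\F_{k\wedge\zeta}$ is at most $\ee^{(\alpha+1)k}$. Hence \eqref{lip} gives
$$\Q(\zeta_x=\zeta^*\le n)\le\sum_{i\in\{k_0,\,k_0+1,\ldots\}}\ee^{(\alpha+1)(i+1)-ci^2}=o(1).$$
In the same way, \eqref{delta} gives
$$\E_\Q\int_{k_1}^n\delta_u\,1_{\{u<\zeta\}}\,\dd u\le C\int_{k_1}^\infty\ee^{(\alpha+1+d)u-cu\log u}\,\dd u=o(1).$$
So the first inequality in \eqref{good} causes the stop with probability $o(1)$.

On $\F_{k_1}$ we have $\Q=\PP$. By \eqref{b1}, the variance of $U_{k_1}-U_{k_0}$ is at most $Ck_1^{17/8}$. With \eqref{start}, this shows that with probability $1-o(1)$,
\begin{equation}\label{init}
|U_{k_1}-g\alpha k_1^2|\le k_1^{7/4}.
\end{equation}

By Girsanov's theorem, $Y_k:=U_k-U_{k_1}-\int_{k_1}^k\lambda_uV_u\,\dd u$ is a $\Q$-martingale, whose bracket has derivative $V_k$. Put $Y'_k:=\int_{k_1}^k\lambda_u\,\dd Y_u$. For $k_1\le u<\zeta$, \eqref{good} and \eqref{b1} give $\lambda_u=\alpha u/U_u$ and $V_u\le Cu^2$. Up to time $k\wedge\zeta$, the brackets of $Y$ and $Y'$ are thus at most $Ck^3$ and $Ck$. We apply Doob's $L^2$-inequality on each interval $[2^ik_1,2^{i+1}k_1]$. With $\Q$-probability $1-O(k_1^{-1/2})$,
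\begin{equation}\label{doob}
|Y_k|\le k^{7/4}\quad\text{and}\quad|Y'_k|\le k^{3/4}\qquad\text{for all }k\in[k_1,\zeta].
\end{equation}

For $k\in[k_1,\zeta]$, we have the identities
\begin{align*}
U_k-g\alpha k^2&=U_{k_1}-g\alpha k_1^2+Y_k+\int_{k_1}^k\lambda_u(V_u-2gU_u)\,\dd u,\\
\log M_k&=Y_k'+\int_{k_1}^k\frac{g\alpha^2u^2}{U_u}\,\dd u+\frac12\int_{k_1}^k\lambda_u^2(V_u-2gU_u)\,\dd u .
\end{align*}
In these integrals,
$$\lambda_u\le\frac2{gu},\qquad|V_u-2gU_u|\le u^{7/4}+\delta_u,\qquad\frac{g\alpha^2u^2}{U_u}=\alpha+O(u^{-1/8}),$$
and $\int_{k_1}^k\delta_u\,\dd u\le1$. Under \eqref{init} and \eqref{doob}, it follows that
$$|U_k-g\alpha k^2|\le Ck^{7/4},\qquad\log M_k\le\alpha k+Ck^{7/8},\qquad k\in[k_1,\zeta].$$
For large $k_1$, the last two inequalities in \eqref{good} then hold strictly up to and including time $\zeta$. Altogether, $\Q(\zeta_x\le n)=o(1)$. \qed

\noindent{\it Proof of Lemma \ref{l:two}.} Write $|x-y|=\ee^{-i}$, so that $i\ge k_1$, and put $i':=i+\sqrt i$. If $n\le i'$, the expectation is at most $\exp(\alpha i'+(i')^{15/16})$ by \eqref{good}.

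Suppose that $n>i'$, and let $i'\le k<\zeta^*$. For large $k_1$, we have $|x-y|\ge(R+2)kr_k$. If $|t-s|\le R\tau_k$, then $|X_k(t)-X_k(s)|\le Rkr_k$. So one of $|X_k(t)-x|$ and $|X_k(s)-y|$ is at least $kr_k$. By \eqref{V},
$$|V_k(x,y)|\le Ck\,\ee^{dk-k^2/2}\le1 .$$
Consequently
$$J_k:=\int_{i'}^k\lambda_u(x)\lambda_u(y)V_u(x,y)\,\dd u$$
is at most $4/(g^2k_1)\le1$ before $\zeta^*$. By Girsanov's theorem, $(M_k(y)\ee^{-J_k})_{k\ge i'}$ is a nonnegative local martingale under $\Q_x^\alpha$. Therefore
$$\E_{\Q_x^\alpha}\big[M_n(y),\ \zeta_x\wedge\zeta_y>n\big]\le\ee\,\E_{\Q_x^\alpha}\big[M_{i'}(y),\ \zeta_y>i'\big]\le\exp\big(1+\alpha i'+(i')^{15/16}\big).$$
In both cases the bound is at most $C_\eta\,\ee^{(\alpha+\eta)i}$. \qed

\section{Further discussions}\label{s:further}

\subsection{Other Gaussian fields}

Proposition \ref{p:positive} needs neither isotropy nor self-similarity. Let $H_1,\ldots,H_N\in(0,1)$, suppose that $\kappa:=\sum_i1/H_i\le d$, and define $\varphi_p$ by \eqref{gauge} with $\beta:=d-\kappa$.

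\begin{proposition}
Let $Y:\R^N\to\R^d$ be a continuous centered Gaussian field with stationary increments and i.i.d.\ coordinates. Suppose that the spectral measure of a coordinate dominates $c\,(1+\sum_i|\xi_i|^{H_i})^{-\kappa-2}\,\dd\xi$. If $p\beta<d$, then with positive probability the set of $p$-multiple points of $Y$ has positive ${\cal H}^{\varphi_p}$-measure.
\end{proposition}

\noindent{\it Proof.} In the definition of $X_k-X_0$, replace $t/\tau_u$ by $(\ee^{u/H_i}t_i)_{i\le N}$ and $\tau_u^N$ by $\ee^{-\kappa u}$. Lemma \ref{l:bracket} and Propositions \ref{p:spine} and \ref{p:positive} hold with the same proofs. These proofs use $X_0$ only as a continuous field independent of the later layers.

The stationary field $X-X_0$ has spectral density
$$C\int_0^\infty\ee^{-(\kappa+2)u}\,\big|\hat h\big((\ee^{-u/H_i}\xi_i)_{i\le N}\big)\big|^2\,\dd u\le C\Big(1+\sum_i|\xi_i|^{H_i}\Big)^{-\kappa-2},$$
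because $\hat h$ decays faster than any power. For small $\varepsilon>0$, we can therefore choose an independent continuous Gaussian field $X_0$ so that the increments of $\varepsilon X$ and of $Y$ have the same law. \qed

An example is the stationary pinned string of Mueller and Tribe \cite{MT}, which solves a system of stochastic heat equations. Its spectral density is a multiple of $(\xi_1^2+\xi_2^4)^{-1}$, so $\kappa=6$. The proposition covers its critical dimension $d=6$.

\subsection{Remaining questions}

We have not identified the restriction of ${\cal H}^{\varphi_p}$ to the multiple points with a constant multiple of the intersection local time. We have not decided whether $d$-thick points exist. Finally, the measures ${\cal M}_\infty^\alpha$ depend on the kernel $h$ and on the truncation. It would be interesting to construct canonical ones, as \cite{AHS} and \cite{J1} do for planar Brownian motion.

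\appendix
\section{Appendix}

We keep the notation of Proposition \ref{p:local}, with $m=k-j=k^{1/8}$ and $L_j\le k$. Call $t\in T$ {\it near} if $|X_j(t)-x|\le kr_j$, and {\it far} otherwise. We write $\varepsilon_k$ for any quantity whose absolute value is at most $Ck^C\ee^{-cm}$. Such a quantity is eventually smaller than any power of $1/k$.

\subsection{Justification of \eqref{mean1}}

Let $|x'-x|\le r_k=\ee^{-m}r_j$. If $t$ is near, then $\gamma_j(X_j(t)-x')=(1+\varepsilon_k)\gamma_j(X_j(t)-x)$. The far points contribute at most $\ee^{dk-(k-1)^2/2}$ to each of $U_j(x)$ and $U_j(x')$. This gives \eqref{mean1}.

\subsection{Justification of \eqref{mean2}}

Keep $j$ fixed. For $s,t\in T$, put
$$\Theta_k:=\E\big[\gamma_k(X_k(t)-x)\,\gamma_k(X_k(s)-x)\,\big|\,\F_j\big].$$
By It\^o's formula for a product,
$$\E[V_k(x)\,|\,\F_j]=\iint_{T\times T}\partial_k\Theta_k\,\dd s\,\dd t .$$

Add to $X_k(t)$ and $X_k(s)$ two independent vectors with density $\gamma_k$. Then $\Theta_k$ is the conditional density of the resulting pair at $(x,x)$. The half-sum and the difference of this pair are independent, so
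$$\Theta_k=q_b(z)\,q_v(\Delta),$$
where $z:=\frac12(X_j(t)+X_j(s))-x$, $\Delta:=X_j(t)-X_j(s)$, and
$$v:=2r_k^2+\int_j^k4r_u^2\Big(1-K\Big(\frac{t-s}{\tau_u}\Big)\Big)\dd u,\qquad b:=r_j^2-\frac v4 .$$
Let $w:=(s-t)/\tau_k$. Since $\partial_kv=-4r_k^2K(w)$,
\begin{equation}\label{deriv}
\partial_k\Theta_k=2r_k^2K(w)\,q_b(z)\,q_v(\Delta)\Big[\frac dv-\frac{|\Delta|^2}{v^2}+\frac{|z|^2}{4b^2}-\frac d{4b}\Big].
\end{equation}
This vanishes unless $|w|\le R$. In that case,
$$|\Delta|\le Rk\,\ee^{-m(1/H-1)}r_k=\varepsilon_kr_k,\qquad v=(1+\varepsilon_k)\,r_k^2\,\bar v(w),\qquad b=(1+\varepsilon_k)\,r_j^2,$$
where
$$\bar v(w):=2+\int_0^\infty4\ee^{2u}\big(1-K(\ee^{-u/H}w)\big)\,\dd u\in[2,C].$$
By \eqref{deriv}, $|\partial_k\Theta_k|\le\ee^{Ck-k^2/4}$ when $t$ is far. When $t$ is near,
$$\partial_k\Theta_k=(1+\varepsilon_k)\,\gamma_j(X_j(t)-x)\,\frac{2d\,K(w)}{(2\pi)^{d/2}\,r_k^d\,\bar v(w)^{d/2+1}} .$$

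We now integrate in $s$, using $\dd s=r_k^d\,\dd w$. We claim that
\begin{equation}\label{constant}
\frac{2d}{(2\pi)^{d/2}}\int_{\R^N}\frac{K(w)}{\bar v(w)^{d/2+1}}\,\dd w=2g .
\end{equation}
Regard $K$ and $\bar v$ as functions of $\rho=|w|$, and let
$$F(\rho):=\rho^{-2H}\bar v(\rho)=2\rho^{-2H}+4H\int_0^\rho y^{-2H-1}(1-K(y))\,\dd y .$$
Then $F'(\rho)=-4H\rho^{-2H-1}K(\rho)$ and $F(0^+)=\infty$. By \eqref{norm}, $F(\infty)=1$. Since $N=Hd$, the integral in \eqref{constant} equals
$$\frac{N\omega_N}{4H}\int_0^\infty\frac{-F'(\rho)}{F(\rho)^{d/2+1}}\,\dd\rho=\frac{d\,\omega_N}4\cdot\frac2d=\frac{\omega_N}2 ,$$
which proves \eqref{constant}.

It remains to consider the near points $t$ within distance $R\tau_k$ of a face of $T$, for which the integral in $s$ is incomplete. Move such a point away from the face by a distance at most $\tau_j/k^2$. It stays in $T$, and $X_j(t)$ moves by at most $r_j/k$. So $\gamma_j(X_j(t)-x)$ changes by a bounded factor. Averaging over these displacements shows that the points in question contribute at most
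$$Ck^2\,\frac{\tau_k}{\tau_j}\,U_j(x)=\varepsilon_kU_j(x)$$
to $U_j(x)$, and likewise to $\E[V_k(x)\,|\,\F_j]$. We conclude that
$$\E[V_k(x)\,|\,\F_j]=(2g+\varepsilon_k)\,U_j(x)+\varepsilon_k,$$
which implies \eqref{mean2} for large $k$. \qed

\end{document}
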